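\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\fie}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fdeg}{fdeg}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\title[A short proof of a Severi type inequality]{A short proof of a Severi type inequality for surfaces with ample canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification (2020)}: 14J29.}

\begin{document}

\begin{abstract}
Let $S$ be a smooth complex projective surface of maximal Albanese dimension, with $K_S$ ample and irregularity $q\ge 5$. We give a short proof of the inequality
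$$K_S^2\ge 4\chi(S)+\frac{10}{3}q-8$$
of Mendes Lopes and Pardini, which holds unless $S$ is the product of two curves of genera $2$ and $3$. The local analysis of the curves contracted by the Albanese map, on which the original proof depends, is avoided by using the bundle of vector fields tangent to these curves.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a minimal complex projective surface whose Albanese map is generically finite. Its invariants satisfy the Severi inequality $K_S^2\ge 4\chi(S)$, proved by Manetti \cite{Ma} for $K_S$ ample and by Pardini \cite{Pa} in general. Mendes Lopes and Pardini \cite[Thm.~1.1]{MP} added a term depending on the irregularity. The purpose of this note is to give a simpler proof of their result.

\begin{thm}\label{main}
Let $S$ be a smooth surface of maximal Albanese dimension such that $K_S$ is ample and $q\ge 5$. Unless $S$ is the product of a curve of genus $2$ and a curve of genus $3$, one has
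$$K_S^2\ge 4\chi(S)+\frac{10}{3}q-8.$$
\end{thm}

The exception is missing from the statement in \cite{MP}, but it is necessary: such a product has $q=5$, $\chi=2$ and $K^2=16<50/3$. Thus Theorem \ref{main} covers all the surfaces for which that statement is true.

The proof in \cite{MP} rests on Manetti's estimate for a $1$-cycle in $\pp(\Omega^1_S)$. The difficulty there is that $\Omega^1_S(K_S)$ may fail to be nef on rational curves contracted by the Albanese map. Their negative contribution has to be offset by the multiplicities of the fibres contained in the cycle. Bounding these multiplicities requires degenerations and cyclic covers, and takes up a large part of \cite{Ma} (see \cite{Zh} for an orbifold version of the method).

Theorem \ref{main} also follows from a recent and stronger theorem of Du, Ling and L\"u \cite{DLL}, which gives the sharp bound for all minimal surfaces of general type and maximal Albanese dimension. That route combines Bogomolov's inequality with two substantial theorems: the inequality $K^2\ge\min\{\frac92\chi,\,4\chi+4q-8\}$ of \cite{LZ}, and the inequality $K^2\ge 6\chi+2q-6$ of \cite{DL} for surfaces with birational Albanese map.

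We use none of these results, nor the Severi inequality. Instead we replace the tangent bundle by the bundle of vector fields tangent to the contracted curves. After this change no curve contributes negatively, so there are no multiplicities to bound, and a computation of about one page gives the next statement. In it, $|D|$ is the moving part of the system spanned by the $2$-forms $\alpha\wedge\beta$ with $\alpha,\beta\in H^0(\Omega^1_S)$, the space $\Lambda_\eta$ is $\eta\wedge H^0(\Omega^1_S)$, and $\fdeg$ denotes the self-intersection of a linear system after its base locus has been resolved and removed.

\begin{thm}\label{key}
Let $S$ be a smooth surface of maximal Albanese dimension with $K_S$ ample, and let $\eta\in H^0(\Omega^1_S)$ be general. Then
$$3\bigl(K_S^2-4\chi(S)\bigr)\ge K_SD+\fdeg\Lambda_\eta .$$
\end{thm}

In particular this reproves Manetti's inequality. It also gives the following bound, which for surfaces without irrational pencils improves \cite[Thm.~1.3\,(i)]{MP}.

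\begin{thm}\label{degree}
Let $S$ be a smooth surface with $K_S$ ample, $q\ge 5$ and no irrational pencil. If the Albanese map has degree $n$ onto its image, then
$$K_S^2\ge 4\chi(S)+n(3q-8).$$
\end{thm}

The three theorems are proved in \S\ref{proofs}. Theorem \ref{key} needs only \S\ref{log} and Lemma \ref{general}. The idea of computing $2c_1^2-c_2$ along the divisor of $\eta\wedge\beta$, and the treatment of the curves that are not contracted, come from \cite{Ma}; the new ingredient is the logarithmic bundle.

The right hand side of Theorem \ref{key} is estimated in \S\ref{systems}. There we follow the plan of \cite{MP}, from which we take the two linear systems, the division into cases by degree and several arguments, indicated as they occur. We prove all that we need, and dispense with the results of Xiao on linear pencils, of Reid on surfaces of small degree and of Debarre on canonical surfaces that are quoted in \cite{MP}. As in \cite{MP} and \cite{DLL}, surfaces with an irrational pencil are handled by the slope inequality.

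\bigskip
{\bf Notation and conventions.} Varieties are complex and projective. For a smooth surface $S$ we put $V:=H^0(\Omega^1_S)$, $q:=\dim V$ and $\chi(S):=\chi(\OO_S)$, and we write $a\colon S\to A$ for the Albanese map. By an {\em irrational pencil} we mean a fibration over a curve of genus at least $2$. The topological Euler number is denoted by $e$, linear equivalence by $\equiv$, and the set of lines in a vector space $W$ by $\pp(W)$. A point is {\em very general} if it lies outside a suitable countable union of proper subvarieties. References to \cite{MP} are to its arXiv version.

\section{Auxiliary results}

\subsection{Irrational pencils}
The following consequence of theorems of Xiao and Beauville is noted in \cite[\S 2.1]{MP}.

\begin{prop}\label{pencil}
Let $S$ be a minimal surface of general type and maximal Albanese dimension with an irrational pencil. Then $K_S^2-4\chi(S)\ge 4q-12$. If $S$ is not a product of curves, then $K_S^2-4\chi(S)\ge 4q-8$.
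\end{prop}
\begin{proof}
Let $b\ge2$ and $g\ge 2$ be the genera of the base and of the general fibre. Since $a(S)$ is a surface, $q>b$. By \cite{Xi}, a relatively minimal fibration with $g\ge2$ and $q>b$ satisfies
$$K_S^2-8(g-1)(b-1)\ge 4\bigl(\chi(S)-(g-1)(b-1)\bigr).$$
Hence $K_S^2-4\chi(S)\ge 4(g-1)(b-1)\ge 4(g+b-3)$. By the Lemme in \cite{Be2} one has $g+b\ge q$, with equality only if $S$ is a product.
\end{proof}

If $S$ has no irrational pencil, the Castelnuovo--de Franchis theorem says that $\alpha\wedge\beta\neq0$ for all independent $\alpha,\beta\in V$. We need one more property of such surfaces.

\begin{lem}\label{moving}
Let $S$ be a smooth surface with no irrational pencil, and let $C$ be an irreducible curve through a very general point $x\in S$. Then no nonzero $\alpha\in V$ vanishes at every point of $C$.
\end{lem}
\begin{proof}
Since $A$ has countably many abelian subvarieties $A'$, we may assume that all the maps $p\colon S\to A/A'$ have their generic rank at $x$. Take for $A'$ the image of the Jacobian of the normalization of $C$. If $\alpha\ne0$ vanishes along $C$, then it is the pull-back of a form on $A/A'$. So $p$ is not constant, and since it contracts $C$ it has rank $1$ at $x$. Therefore $p(S)$ is a curve generating $A/A'$. As $S$ has no irrational pencil, $A/A'$ is an elliptic curve. But then $\alpha(x)\ne0$, a contradiction.
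\end{proof}

\subsection{Logarithmic vector fields}\label{log}
Let $B$ be a reduced curve on a smooth surface $S$, possibly empty and with arbitrary singularities. Let $\TT\subseteq T_S$ be the sheaf of vector fields $v$ tangent to $B$, that is, such that $v(h)\in(h)$ for a local equation $h$ of $B$. It is reflexive, hence locally free of rank $2$ (\cite{Sa}). Its Chern classes are well known (cf.~\cite{Li}).

\begin{lem}\label{chern}
One has $c_1(\TT)=-K_S-B$ and $c_2(\TT)\ge e(S)-e(B)$.
\end{lem}
\begin{proof}
The sheaf $\TT$ is the kernel of the map $T_S\to\OO_B(B)$ given by $v\mapsto v(h)$. The cokernel is locally $\OO_S/(h,h_x,h_y)$, so its length $\tau$ is at most the sum $\mu$ of the Milnor numbers of $B$. Whitney's formula gives $c_1(\TT)=-K_S-B$ and $c_2(\TT)=e(S)+(K_S+B)B-\tau$. Now use the standard formula $e(B)=\mu-(K_S+B)B$.
\end{proof}

Let $\Ga$ be a component of $B$ and $\nu\colon C\to\Ga$ its normalization. A local section of $\TT$ induces a derivation of $\OO_\Ga$, and in characteristic zero derivations lift to the normalization (\cite{Se}). So there is a natural map $\rho\colon\nu^*\TT\to T_C$. The next argument is the one behind the Camacho--Sad formula \cite{CS}.

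\begin{lem}\label{sub}
Assume that $\Ga^2\neq0$, and let $\LL\subset\nu^*\TT$ be a line subbundle with $\rho(\LL)\ne0$. Then $\deg\LL\le1$.
\end{lem}
\begin{proof}
Since $\deg T_C\le 2$, it suffices to show that $\rho\colon\LL\to T_C$ is not an isomorphism. Suppose that it is. For a local equation $h$ of $\Ga$, the rule $v\mapsto v(h)/h$ is a linear form on $\TT$. Its restriction to $\LL\cong T_C$ is a local holomorphic $1$-form $\theta_h$ on $C$, and $\theta_{uh}=\theta_h+\nu^*(du/u)$ for every unit $u$. So the $\theta_h$ define a holomorphic connection on $\nu^*\OO_S(-\Ga)$. This is impossible for a line bundle of nonzero degree.
\end{proof}

\subsection{Surfaces of low degree}
Let $\Si\subseteq\pp^r$ be an irreducible nondegenerate surface of degree $d$, so that $d\ge r-1$. Let $Y$ be a desingularization of $\Si$, let $H\subset Y$ be the pull-back of a general hyperplane and let $g$ be its genus. The first lemma is classical (cf.~\cite[\S1]{Be1}). The second is proved by adjunction, in the spirit of \cite{Re}.

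\begin{lem}\label{low}
If $d<2r-2$, then $p_g(Y)=0$ and $d\ge r-1+g$.
\end{lem}
\begin{proof}
We have $h^0(\OO_H(H))\ge r$, so $\OO_H(H)$ is nonspecial by Clifford's theorem. Hence $H^0(\OO_H(K_Y))=0$, which forces $p_g(Y)=0$, and $d+1-g\ge r$ by Riemann--Roch.
\end{proof}

\begin{lem}\label{conics}
Let $s\ge1$ be an integer with $r\ge 2s$. If $\Si$ is not covered by lines or conics, then $3d\ge 7s-1$.
\end{lem}
\begin{proof}
The claim is clear if $d\ge 2r-2$, so by Lemma \ref{low} we may assume that $d\ge r-1+g$. Contract $(-1)$-curves $E$ with $HE\le1$ one at a time, replacing $H$ by its image, until none is left. We obtain a smooth surface $Y'$ with a nef divisor $H'$ such that $(K_{Y'}+H')H'=2g-2$ and $H'^2\ge d$.

If $3K_{Y'}+2H'$ is nef, intersecting it with $H'$ gives $6(g-1)\ge H'^2\ge d$. Then $d\ge r+d/6$, so $3d\ge 18r/5>7s$.

Otherwise, by the cone theorem for surfaces \cite[Thms.~1.24, 1.28]{KM}, the divisor $3K_{Y'}+2H'$ is negative on a $(-1)$-curve, on the fibre of a ruling, or on a line of $Y'=\pp^2$. The first case is excluded by construction, and in the second the fibres would have degree $\le 2$. So $Y'=\pp^2$ and $H'$ has degree $\le4$; by the assumption on $\Si$, this degree is $3$ or $4$. For quartics we have $g=3$ and $r\le14$, so $s\le 7$ and $3d\ge 6s+6\ge 7s-1$. For cubics we have $r\le 9$, so $s\le4$. The system of cubics has no base point, as the lines through it would map to lines or conics. Hence $3d=27\ge 7s-1$.
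\end{proof}

\section{Canonical subsystems and inequalities}\label{systems}

In this section $S$ is a smooth surface of maximal Albanese dimension, not necessarily minimal. A nonzero subspace $W\subseteq H^0(K_S)$ defines a rational map $\fie_W$. On a suitable blow-up $X\to S$ the moving part $|M|$ of the pull-back of $\pp(W)$ is free, and as in \cite{MP} we put $\fdeg W:=M^2$. If the image of $\fie_W$ is a surface $\Si$, then $\fdeg W=\deg\fie_W\deg\Si$.

\subsection{The spaces $\Lambda$ and $\Lambda_\eta$}\label{spaces}
Let $\Lambda\subseteq H^0(K_S)$ be the image of $\bigwedge^2V$, and write $\pp(\Lambda)=F+|D|$, where $F$ is the fixed part. For $\eta\in V$ let $\Lambda_\eta:=\eta\wedge V\subseteq\Lambda$. The complement $U$ of the base locus of $\Lambda$ is the open set where $V$ generates $\Omega^1_S$. We write
$$F_{\rm red}=B+G,$$
where $B$ is the sum of all the curves contracted by $a$. Recall that the intersection form is negative definite on the components of $B$.

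\begin{lem}[cf.~{\cite[\S1]{Ma}}]\label{general}
A general $\eta\in V$ has finitely many zeros in $U$ and pulls back to a nonzero form on every component of $G$. Moreover, the fixed part of $\pp(\Lambda_\eta)$ is $F$.
\end{lem}
\begin{proof}
The first two claims hold because $V$ generates $\Omega^1_U$ and $a$ contracts no component of $G$. The base points of $\Lambda_\eta$ in $U$ are the zeros of $\eta$, so every fixed component $\Ga$ of $\pp(\Lambda_\eta)$ lies in $F$. For each component $\Ga$ of $F$, the forms $\eta$ such that $\Lambda_\eta$ vanishes on $F+\Ga$ make up a subspace of $V$. This subspace is proper, since the $\Lambda_\eta$ span $\Lambda$.
\end{proof}

\subsection{The maps $\fie_\Lambda$ and $\fie_{\Lambda_\eta}$}
For $x\in U$, the forms vanishing at $x$ cut out a line $\ell_x$ in $\pp(V^\vee)=\pp^{q-1}$. In Pl\"ucker coordinates $\fie_\Lambda$ is the Gauss map $x\mapsto\ell_x$, while $\fie_{\Lambda_\eta}$ sends $x$ to the point where $\ell_x$ meets the hyperplane $\eta=0$. Except for the assertion on conics, the next statement is contained in \cite[\S3]{MP}.

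\begin{lem}\label{maps}
Assume that $q\ge5$ and that $S$ has no irrational pencil. Then:
\begin{enumerate}
\item $\dim\pp(\Lambda)\ge 2q-4$, and the image of $\fie_\Lambda$ is a surface not covered by lines or conics;
\item for general $\eta$, $\dim\pp(\Lambda_\eta)=q-2$ and the image of $\fie_{\Lambda_\eta}$ is a surface.
\end{enumerate}
\end{lem}
\begin{proof}
By Castelnuovo--de Franchis, the kernel of $\bigwedge^2V\to\Lambda$ meets the cone of decomposable tensors only at $0$. This cone has dimension $2q-3$, and both statements on dimensions follow.

Let $C$ be an irreducible curve through a very general point. By Lemma \ref{moving} the lines $\ell_y$, $y\in C\cap U$, span $\pp^{q-1}$. So they sweep out a surface of degree $\ge q-2$, and $\fie_\Lambda(C)$ is a curve of degree $\ge q-2\ge3$. This proves (i).

By (i) the lines $\ell_x$ form a $2$-dimensional family. They do not lie in a plane, so their union has dimension $3$ and meets a general hyperplane $\eta=0$ in dimension $2$. By Lemma \ref{general} this hyperplane contains only finitely many $\ell_x$, and (ii) follows.
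\end{proof}

\subsection{Numerical bounds}
The use of the involution and of the vanishing theorem in the next proof is taken from \cite{MP}.

\begin{prop}\label{bounds}
Assume that $q\ge3$ and that $S$ has no irrational pencil. Let $W\subseteq H^0(K_S)$ be a subspace of dimension $r+1$ such that $\fie_W$ has finite degree $k$ onto a surface $\Si$. Then $\fdeg W\ge 3r-3$. Moreover:
\begin{enumerate}
\item if $k=2$ or $k\ge4$, then $\fdeg W\ge 4r-4$;
\item if $k=1$, then a general curve $C\in|M|$ has genus $g(C)\ge 3r-3+q$.
\end{enumerate}
\end{prop}
\begin{proof}
For $k\ge3$ it is enough to recall that $\deg\Si\ge r-1$. If $k=2$, the covering involution has an eigenspace of dimension $\ge2$ in $V$. The product of two independent forms in it is a nonzero invariant $2$-form, which descends to a desingularization of $\Si$. So $\deg\Si\ge 2r-2$ by Lemma \ref{low}.

Let $k=1$. Then $C$ is mapped birationally onto a nondegenerate curve of degree $d=\fdeg W$ in $\pp^{r-1}$, and $d\ge 2r-2$ by Lemma \ref{low}. A general hyperplane section of this curve consists of $d$ points in linearly general position in $\pp^{r-2}$, so it imposes at least $2r-3$ conditions on quadrics (\cite[Ch.~III, \S\S1--2]{ACGH}). Hence the image of $\Sym^2W$ in $H^0(\OO_C(2M))$ has dimension at least $r+(2r-3)=3r-3$.

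Since $K_X-M$ is effective, the restriction $H^0(K_X+C)\to H^0(K_C)$ also has rank $\ge 3r-3$. Its cokernel is $H^1(K_X)$, of dimension $q$, because $H^1(K_X+C)=0$ by Kawamata--Viehweg vanishing. This proves (ii).

Finally, $\OO_C(2M)$ is special, and $C$ is not hyperelliptic since it carries a birational special series. By Clifford's theorem, either $d\ge h^0(\OO_C(2M))\ge 3r-3$, or $\OO_C(2M)\cong K_C$. In the latter case $d=g(C)-1\ge 3r-3$ by (ii).
\end{proof}

\begin{cor}\label{numbers}
Assume that $q\ge5$ and that $S$ has no irrational pencil. Then:
\begin{enumerate}
\item $\fdeg\Lambda\ge 6q-15$, and $\fdeg\Lambda_\eta\ge 3q-9$ for general $\eta$;
\item if $K_S$ is ample and $F\ne0$, then $K_SD\ge 7q-15$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) follows from Lemma \ref{maps} and Proposition \ref{bounds}. For (ii) put $k:=\deg\fie_\Lambda$, and note that $K_SD\ge D^2\ge\fdeg\Lambda$ since $|D|$ has no fixed part. If $k=2$ or $k\ge4$, then $\fdeg\Lambda\ge 8q-20\ge 7q-15$. If $k=3$, then $\fdeg\Lambda\ge 7q-15$ by Lemma \ref{conics} with $s=q-2$.

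If $k=1$, then $p_a(D)\ge 7q-15$ by Proposition \ref{bounds}\,(ii). The ample divisor $D+F$ is connected, so $DF>0$. Hence $2p_a(D)-2=2K_SD-DF<2K_SD$, that is, $K_SD\ge p_a(D)$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{key} and \ref{degree}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{key}]
We keep the notation of \S\ref{spaces}. Let $\TT$ be the bundle of vector fields tangent to the contracted curve $B$, and let $I\subseteq\OO_S$ be the image of $\eta\colon\TT\to\OO_S$. Choose a blow-up $\pi\colon X\to S$ such that $I\OO_X=\OO_X(-E)$ is invertible and the moving part $|M|$ of $\pi^*\pp(\Lambda_\eta)$ is free. We write $K$ for $K_S$, and use the letters $K$ and $B$ also for the pull-backs to $X$. There is an exact sequence of vector bundles
$$0\to\OO_X(-N)\to\pi^*\TT\xrightarrow{\ \eta\ }\OO_X(-E)\to0,$$
and Lemma \ref{chern} gives
\begin{equation}\label{NE}
N+E\equiv K+B,\qquad NE\ge e(S)-e(B).
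\end{equation}

{\em Step 1: a decomposition of $K$.} Every form in $V$ pulls back to zero on $B$. Applied to $\eta$, this gives $I\subseteq\OO_S(-B)$, hence $E\ge B$. Applied to any $\beta\in V$, written locally as $b_1dx+b_2dy$, it shows that $v:=b_2\partial_x-b_1\partial_y$ is tangent to $B$. So $\eta\wedge\beta=\eta(v)\,dx\wedge dy$ has its coefficient in $I$. The fixed part of $\pi^*\pp(\Lambda_\eta)$ is therefore $E+R$ with $R\ge0$, and
$$K\equiv M+R+E,\qquad N\equiv M+R+B.$$
By Lemma \ref{general}, $\pi_*(E+R)=F$ and $\pi_*M\equiv D$. From Noether's formula and \eqref{NE} we get
\begin{align*}
3\bigl(K^2-4\chi(S)\bigr)=2K^2-e(S)&\ge 2K^2-NE-e(B)\\
&=(K+N)(M+R)+K(2E-B)-e(B).
\end{align*}
Here $K(2E-B)\ge KB$, and $(K+N)M\ge KD+M^2+BD$ because $M$ is nef. Thus
\begin{equation}\label{estimate}
3\bigl(K^2-4\chi(S)\bigr)\ge KD+M^2+(K+N)R+B(K+D)-e(B).
\end{equation}

{\em Step 2: $(K+N)R\ge BG$.} Let $\Ga'$ be a component of $R$, let $C$ be its normalization and let $\nu\colon C\to S$ be the induced map, with image $\Ga$. The pull-back of $\OO_X(-N)$ is a line subbundle $\LL\subset\nu^*\TT$ of degree $-N\Ga'$. There are three cases.

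(a) {\em $\Ga$ is a point.} Then $\nu^*\TT$ is trivial, so $\deg\LL\le0$ and $(K+N)\Ga'\ge0$.

(b) {\em $\Ga$ is a component of $B$.} The form $\eta$ is closed, and its local primitives are constant on $\Ga$. So near a general point of $\Ga$ there are coordinates in which $\Ga=\{x=0\}$ and $\eta=d(x^n)$ for some $n\ge 1$. There $\TT$ has basis $x\partial_x,\partial_y$, and $\LL$ is spanned by $\partial_y$. Thus $\rho(\LL)\neq0$. Since $\Ga^2<0$, Lemma \ref{sub} gives $N\Ga'\ge-1$. As $K_S$ is ample, $(K+N)\Ga'\ge0$.

(c) {\em $\Ga$ is a component of $G$.} By Lemma \ref{general}, at a general point of $\Ga$ the form $\eta$ is nonzero and its kernel is transverse to $\Ga$. So the composite $\LL\to\nu^*T_S\to\nu^*\OO_S(\Ga)$ is nonzero, and $N\Ga'\ge-\Ga^2$. Also $\Ga'$ is not contained in $E$, so its multiplicity $m$ in $R$ equals that of $\Ga$ in $F$. Hence
$$m(K+N)\Ga'\ge K\Ga-m\Ga^2=(D+F-m\Ga)\Ga\ge B\Ga,$$
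because $D$ is nef and $F-m\Ga-B$ is effective and does not contain $\Ga$.

Every component of $G$ occurs in (c), so summing over the components of $R$ proves the claim.

\smallskip
{\em Step 3: $e(B)\le B(K+D+G)$.} We have $e(B)\le b_0(B)+b_2(B)$. The number $b_2(B)$ of irreducible components of $B$ is at most $KB$, since $K_S$ is ample. For general $D$, the ample divisor $D+F$ is connected and is not supported on $B$. So every connected component of $B$ meets $D+G$, and $b_0(B)\le B(D+G)$.

\smallskip
By Steps 2 and 3, the right hand side of \eqref{estimate} is at least $KD+M^2$, and $M^2=\fdeg\Lambda_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Delta:=K_S^2-4\chi(S)$. Assume first that $S$ has an irrational pencil. Since $4q-12\ge\frac{10}{3}q-8$ for $q\ge6$, Proposition \ref{pencil} gives the result unless $S$ is a product with $q=5$. Then the factors have genera $2$ and $3$, which is the excluded case.

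Assume now that $S$ has no irrational pencil. If $F\ne0$, Theorem \ref{key} and Corollary \ref{numbers} give
$$3\Delta\ge(7q-15)+(3q-9)=10q-24.$$
If $F=0$, then $K_SD=K_S^2=\Delta+4\chi(S)$. By Lemma \ref{maps} we have $p_g(S)\ge 2q-3$, that is, $\chi(S)\ge q-2$. So Theorem \ref{key} and Corollary \ref{numbers}\,(i) give
$$2\Delta\ge 4(q-2)+3q-9=7q-17>2\Bigl(\frac{10}{3}q-8\Bigr).$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Since $S$ has no irrational pencil, $a(S)$ is a surface. A desingularization $S'$ of $a(S)$ has the same holomorphic $1$-forms as $S$ and has no irrational pencil. The maps $\fie_\Lambda$ and $\fie_{\Lambda_\eta}$ of $S$ are obtained from those of $S'$ by composing with the map $S\dashrightarrow S'$, of degree $n$. Applying Theorem \ref{key} to $S$ and Corollary \ref{numbers}\,(i) to $S'$, we find
\[
3\bigl(K_S^2-4\chi(S)\bigr)\ge\fdeg\Lambda+\fdeg\Lambda_\eta\ge n(9q-24).\qedhere
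\]
\end{proof}

\end{document}
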